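\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vR}{\vc{R}}
\newcommand{\vuB}{\vc{u}_B}
\newcommand{\vtB}{\vt_B}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
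\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Scaling critical blow up criteria for the Navier--Stokes--Fourier system with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strong solutions of the Navier--Stokes--Fourier system in a bounded impermeable container with prescribed boundary velocity and temperature. We prove that no singularity can form while the density and the pressure belong to $L^1_tL^\infty_x$. If the bulk viscosity is positive, the condition on the pressure alone is sufficient. A second criterion combines a weak Serrin norm of the temperature with a time integrable power of the maximal density. Neither criterion involves the velocity or a uniform bound on the density or the temperature.
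\end{abstract}

\section{Introduction}
\label{i}

Strong solutions of the equations of a viscous, heat conducting gas exist for a short time, and in three dimensions one cannot expect more in general: Gu and Huang \cite{GH} have recently constructed imploding solutions on the whole space. It is therefore natural to ask which quantities must become large at a singularity. Nash \cite{Na} suggested that the density and the temperature should play this role.

The density $\vr$, the absolute temperature $\vt$, and the velocity $\vu$ of the gas obey the \emph{Navier--Stokes--Fourier system}
\begin{mdframed}
\begin{align}
\partial_t \vr + \Div (\vr \vu) &= 0, \label{i1}\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p &= \Div \bS(\Ds \vu) + \vr \vc{f}, \label{i2}\\
c_v \big( \partial_t (\vr \vt) + \Div (\vr \vt \vu) \big) - \kappa \Del \vt &= \bS(\Ds \vu) : \Ds \vu - p \,\Div \vu. \label{i3}
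\end{align}
\end{mdframed}
Here $\Ds \vu = \frac12 (\Grad \vu + \Grad^t \vu)$, $\vc{f} = \vc{f}(x)$ is a given force, and
\begin{equation} \label{i4}
p = \vr \vt, \qquad \bS(\Ds \vu) = 2 \mu \Big( \Ds \vu - \frac13 \Div \vu \, \mathbb{I} \Big) + \eta \, \Div \vu \, \mathbb{I},
\end{equation}
with constants $\mu, \kappa, c_v > 0$ and $\eta \geq 0$. The gas occupies a bounded domain $\Omega \subset R^3$, and we impose
\begin{mdframed}
\begin{gather}
\vt|_{\partial \Omega} = \vtB(x) > 0, \qquad \vu|_{\partial \Omega} = \vuB(x), \qquad \vuB \cdot \vc{n} = 0, \label{i5}\\
(\vr, \vt, \vu)(0, \cdot) = (\vr_0, \vt_0, \vu_0). \label{i6}
\end{gather}
\end{mdframed}

Most known blow up criteria concern the Cauchy problem or a thermally insulated container at rest. Sun, Wang, and Zhang \cite{SWZ2} and Wen and Zhu \cite{WZ} obtained criteria in terms of $\vr$ and $\vt$ under restrictions on the ratio of the viscosities. Huang and Li \cite{HL} combined a uniform bound on $\vr$ with a Serrin condition on $\vu$. Feireisl, Wen, and Zhu \cite{FWZ} confirmed Nash's conjecture for all physical viscosities: the solution continues as long as
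\begin{equation} \label{i7}
\vr \in L^\infty_t L^\infty_x, \qquad \vt \in L^s_t L^r_x, \qquad \frac2s + \frac3r \leq 2, \quad \frac32 < r \leq \infty,
\end{equation}
with the far field temperature subtracted in the Cauchy problem. Xie, Xu, and Zhang \cite{XXZ} replaced $L^r$ in \eqref{i7} by weak $L^r$.

The results for the boundary conditions \eqref{i5} are weaker. Extending a two-dimensional argument of Fang, Zi, and Zhang \cite{FZZ}, Basari\'c, Feireisl, and Mizerov\'a \cite{BFM} proved that a finite life span $\Tm$ forces
\begin{equation} \label{i8}
\limsup_{t \to \Tm-} \| (\vr, \vt, \vu)(t, \cdot) \|_{L^\infty(\Omega; R^5)} = \infty.
\end{equation}
This criterion has been carried over to general equations of state \cite{ABC}, and to mixed boundary conditions in the $L^p$--$L^q$ framework \cite{ABCF}, always with all three amplitudes. For a related system with inflow, Cheng, Kwon, and Su \cite{CKS} require $\Grad \vu \in L^1_t L^\infty_x$ and $\vt \in L^{5 + \delta}_t L^\infty_x$.

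We show that the velocity can be removed from \eqref{i8}, and that the density and the temperature need not be bounded either. If $\Tm < \infty$, then
\begin{equation} \label{i9}
\int_0^{\Tm} \Big( \| \vr \|_{L^\infty(\Omega)} + \| p \|_{L^\infty(\Omega)} \Big) \dt = \infty, \qquad \mbox{and} \qquad
\int_0^{\Tm} \| p \|_{L^\infty(\Omega)} \dt = \infty \ \mbox{ if } \eta > 0.
\end{equation}
The latter is a criterion of Beale--Kato--Majda type \cite{BKM} for the pressure. We also obtain the whole range \eqref{i7}, with weak $L^r$ and with $\vr \in L^{2s-1}_t L^\infty_x$ in place of a bounded density. To the best of our knowledge, \eqref{i9} has no counterpart for heat conducting fluids under the conservative boundary conditions either.

As in \cite{BFM}, we use Hoff's estimates of material derivatives \cite{Ho}, together with the velocity decomposition and the logarithmic estimate of Sun, Wang, and Zhang \cite{SWZ1}. The velocity bound enters \cite{BFM} through a Gagliardo--Nirenberg inequality for $\Grad \vu$. We replace it by an elliptic inequality in which $\sqrt{\vt}$ takes over, pointwise, the role of $\| \vu \|_{L^\infty}$. The reason is viscous heating: the gas is hot wherever the stress is large. (The temperature equation was used in a different way to control velocity terms in \cite{XXZ}.) We then estimate the material derivative of the temperature with a weight close to $1/\vt$, so that only the product $\vr \vt$ appears in the Gronwall factor. The commutator that this weight produces at the wall is handled by a ground state substitution.

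Section \ref{M} contains the statements, and Section \ref{e} the notation. The elliptic inequality is proved in Section \ref{g}, and the weighted estimates in Section \ref{s}. In Section \ref{d} we bound the amplitude of the solution when $\vr + p \in L^1_t L^\infty_x$. Section \ref{f} reduces the other criteria to this one.

\section{Strong solutions, main result}
\label{M}

Throughout the paper, $\partial \Omega$ is of class $C^4$ and
\begin{equation} \label{M1}
\begin{gathered}
(\vr_0, \vt_0, \vu_0) \in W^{3,2}(\Omega; R^5), \quad (\vtB, \vuB) \in W^{\frac72, 2}(\partial \Omega; R^4), \quad \vc{f} \in W^{2,2}(\Omega; R^3), \\
\min \vr_0 > 0, \quad \min \vt_0 > 0, \quad \min \vtB > 0, \quad \vuB \cdot \vc{n} = 0.
\end{gathered}
\end{equation}
We assume the usual \emph{compatibility conditions}: $(\vt_0, \vu_0) = (\vtB, \vuB)$ on $\partial \Omega$, and the values of $\partial_t \vt$, $\partial_t \vu$ at $t = 0$ computed from the equations vanish on $\partial \Omega$. By $\mathcal{D}_0$ we denote the largest of the norms in \eqref{M1} and of the reciprocals of the three minima.

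\subsection{Local existence}

We rely on two known results. The first is due to Valli \cite{Va}; see also \cite[Section 2.1]{BFM}.

\begin{Theorem}[\bf Local existence] \label{TV}
Under the above hypotheses, problem \eqref{i1}--\eqref{i6} has a unique solution with $\vr, \vt > 0$ on a maximal interval $[0, \Tm)$, $0 < \Tm \leq \infty$, such that for all $T < \Tm$
\begin{equation} \label{M2}
(\vr, \vt, \vu) \in C([0,T]; W^{3,2}(\Omega; R^5)), \qquad (\vt, \vu) \in L^2(0,T; W^{4,2}(\Omega; R^4)).
\end{equation}
\end{Theorem}

The second is \cite[Theorem 2.2, Proposition 2.3]{BFM}.

\begin{Theorem}[\bf Bounded solutions are regular] \label{TB}
If $T < \Tm$ and $\vr + \vt + |\vu| \leq A$ in $[0,T) \times \Omega$, then
\begin{equation} \label{M3}
\sup_{t \in [0,T)} \Big( \| (\vr, \vt, \vu)(t, \cdot) \|_{W^{3,2}(\Omega; R^5)} + \| (\vr^{-1}, \vt^{-1})(t, \cdot) \|_{L^\infty(\Omega; R^2)} \Big) \leq c(T, \mathcal{D}_0, A),
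\end{equation}
where $c$ is bounded for bounded arguments. If $\Tm < \infty$, then \eqref{i8} holds.
\end{Theorem}

\subsection{Blow up criteria, conditional regularity}

We write $\| g \|_{L^{r,\infty}(\Omega)} = \sup_{\tau > 0} \tau \, |\{ |g| > \tau \}|^{1/r}$, which does not exceed $\| g \|_{L^r(\Omega)}$.

\begin{mdframed}
\begin{Theorem}[\bf Blow up criteria] \label{MT}
Let $(\vr, \vt, \vu)$ be the solution from Theorem \ref{TV}, and let $\Tm < \infty$. Then
\begin{equation} \label{M4}
\int_0^{\Tm} \Big( \| \vr \|_{L^\infty(\Omega)} + \| p \|_{L^\infty(\Omega)} \Big) \dt = \infty.
\end{equation}
If $\eta > 0$, then
\begin{equation} \label{M5}
\int_0^{\Tm} \| p \|_{L^\infty(\Omega)} \dt = \infty.
\end{equation}
Moreover, for all $\eta \geq 0$ and all $\frac32 < r < \infty$,
\begin{equation} \label{M6}
\int_0^{\Tm} \| \vr \|_{L^\infty(\Omega)}^{2s - 1} \, \| 1 + \vt \|_{L^{r,\infty}(\Omega)}^s \dt = \infty, \qquad \mbox{where } \ \frac2s + \frac3r = 2.
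\end{equation}
\end{Theorem}
\end{mdframed}

\begin{Corollary}[\bf Nash's conjecture for the Dirichlet problem] \label{MC}
If $\Tm < \infty$, then \eqref{i7} fails on $(0, \Tm)$ for every admissible pair $(s,r)$. In particular, $\vr$ or $\vt$ is unbounded. If $\vt$ is bounded, then $\vr \notin L^1(0, \Tm; L^\infty(\Omega))$.
\end{Corollary}

The corollary follows from \eqref{M6} for $r < \infty$ and from \eqref{M4} otherwise. In view of Theorem \ref{TB}, Theorem \ref{MT} is a consequence of the following estimate.

\begin{Proposition}[\bf Conditional regularity] \label{PT}
Let $T < \Tm$. Suppose that one of the integrals in \eqref{M4}, \eqref{M5} (with $\eta > 0$), \eqref{M6}, taken over $(0,T)$, is at most $\Ov{\Lambda}$. Then
\[
\vr + \vt + |\vu| \leq c(T, \mathcal{D}_0, \Ov{\Lambda}) \quad \mbox{in } [0,T] \times \Omega,
\]
where $c$ is bounded for bounded arguments and, in the third case, depends also on $r$. Consequently, the left-hand side of \eqref{M3} is bounded in terms of the same quantities.
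\end{Proposition}

\begin{Remark}
For $\vc{f} = 0$, equations \eqref{i1}--\eqref{i4} are invariant under the two-parameter scaling
\[
(\vr, \vt, \vu)(t,x) \mapsto (\alpha \vr, \beta^2 \vt, \beta \vu)(\alpha \beta^2 t, \alpha \beta x), \qquad \alpha, \beta > 0.
\]
The integral in \eqref{M5}, and that in \eqref{M6} with $\vt$ in place of $1 + \vt$, are invariant under both parameters. Condition \eqref{i7} is invariant at best for $\alpha = 1$. For comparison, the central pressure of the solutions in \cite{GH} behaves like $(\Tm - t)^{-1 - \delta}$, and $\delta > 0$ is exactly the condition that makes dissipation a perturbation in that construction.
\end{Remark}

\begin{Remark}
For $\eta = 0$, \eqref{M4} yields \eqref{M5} provided $\vt$ stays away from zero. We have not been able to remove this proviso.
\end{Remark}

\section{Extension of the data, auxiliary quantities}
\label{e}

We work on a fixed interval $[0,T]$, $T < \Tm$. The symbol $A \lesssim B$ means $A \leq CB$, where $C$ depends only on $\Omega$, $\mu$, $\eta$, $\kappa$, $c_v$, $\mathcal{D}_0$, and the Lebesgue exponents involved. We abbreviate $\| \cdot \|_q = \| \cdot \|_{L^q(\Omega)}$, $D_t = \partial_t + \vu \cdot \Grad$, and
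\[
\cL \vv = \Div \bS(\Ds \vv) = \mu \Del \vv + \Big( \eta + \frac{\mu}{3} \Big) \Grad \Div \vv.
\]
For $\vv|_{\partial \Omega} = 0$ and $1 < q < \infty$, we have the elliptic estimates
\begin{gather}
\| \vv \|_{W^{2,q}} \lesssim \| \cL \vv \|_q, \qquad \| \vv \|_{W^{1,q}} \lesssim \| \cL \vv \|_{W^{-1,q}}, \label{e1}\\
\| \Grad \vv \|_\infty \lesssim 1 + \| p \|_\infty \log \big( e + \| \Grad p \|_6 \big) \quad \mbox{if } \cL \vv = \Grad p, \label{e2}
\end{gather}
see \cite[Section 2]{SWZ1}. The last one combines Acquistapace's $BMO$ estimate \cite{Ac} with a logarithmic Sobolev inequality.

We extend the boundary data by solving $\Del \vtB = 0$ and $\cL \vuB = 0$. The extensions belong to $W^{4,2}(\Omega) \subset C^2(\Ov{\Omega})$. Let $\phi \in C^3(\Ov{\Omega})$ solve
\[
- \Del \phi = 1 \ \mbox{ in } \Omega, \qquad \phi|_{\partial \Omega} = 0.
\]
By Hopf's lemma, $\phi$ is comparable to $d(x) = {\rm dist}(x, \partial \Omega)$. For $g|_{\partial \Omega} = 0$ and $1 < q < \infty$, Hardy's inequalities read
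\begin{equation} \label{e3}
\| g / \phi \|_q \lesssim \| \Grad g \|_q, \qquad \| g / \phi \|_{W^{1,q}} \lesssim \| g \|_{W^{2,q}}.
\end{equation}
Both follow, after flattening the boundary, from $g(x', x_3)/x_3 = \int_0^1 \partial_3 g(x', \tau x_3) \,{\rm d}\tau$.

We set
\[
\omega = 1 + \vt, \qquad \Pi = \vr \omega = \vr + p, \qquad \psi = \vt - \vtB, \qquad h = \bS(\Ds \vu) : \Ds \vu,
\]
\[
M(t) = \| \vr \|_\infty, \qquad \Theta(t) = \| \omega \|_\infty, \qquad Q(t) = \| \Pi \|_\infty.
\]
Note that $|\psi| \lesssim \omega$ and $|\bS(\Ds \vu)|^2 \lesssim h \lesssim |\Grad \vu|^2$. Conservation of mass gives $1 \lesssim M \leq Q \leq M \Theta$.

The derivatives of the temperature will be taken after division by $\phi$, as in the classical ground state substitution. With $a = \vu \cdot \Grad \phi / \phi$, we define
\begin{gather*}
\vR = \phi \Grad \frac{\psi}{\phi} = \Grad \psi - \frac{\psi}{\phi} \Grad \phi, \qquad z = \phi D_t \frac{\psi}{\phi} = D_t \psi - a \psi, \qquad \zeta = \frac{z}{\omega}, \\
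\vU = D_t (\vu - \vuB), \qquad W = \big( |\vU|^2 + \omega \zeta^2 \big)^{1/2}.
\end{gather*}
All error terms will be expressed through
\begin{equation} \label{e4}
V = 1 + |\Grad \vc{f}| + |\Grad \vu| + \frac{|\vu - \vuB|}{\phi}, \qquad
G = V^2 + \Pi^2 + \omega + \frac{|\vR|^2}{\omega} + \sqrt{\vr \Pi}\, W.
\end{equation}
We have $|\vu| \lesssim V$ and $\vr |\vU| + \vr |z| \lesssim \sqrt{\vr \Pi}\, W$. By \eqref{e3}, $\| V \|_q \lesssim 1 + \| \Grad \vu \|_q$ for $1 < q \leq 6$.

The $C^2$ function $\vuB \cdot \Grad \phi$ vanishes on $\partial \Omega$, so $b = \vuB \cdot \Grad \phi / \phi \in C^1(\Ov{\Omega})$. Differentiating $a = b + (\vu - \vuB) \cdot \Grad \phi / \phi$, we obtain
\begin{equation} \label{e5}
|a| \lesssim V, \qquad |D_t a| \lesssim \frac{|\vU|}{\phi} + V^2, \qquad |D_t \omega| + |D_t \psi| \lesssim \omega (|\zeta| + V).
\end{equation}
Since $\vu$ is tangent to $\partial \Omega$, both $\vU$ and $z$ vanish there. By \eqref{M2} and the equations, they belong to $C([0,T]; W^{1,2}_0) \cap L^2(0,T; W^{2,2})$ and have time derivatives in $L^2(0,T; L^2)$. This justifies the integrations by parts below.

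In the new variables, equations \eqref{i2}, \eqref{i3} become
\begin{align}
\vr \vU &= \Div \big( \bS(\Ds \vu) - p \mathbb{I} \big) + \vr ( \vc{f} - \vu \cdot \Grad \vuB ), \label{e6}\\
c_v \vr z &= \kappa \Del \omega + h - \vr k, \qquad k = \vt \, \Div \vu + c_v ( a \psi + \vu \cdot \Grad \vtB ), \label{e7}
\end{align}
where $\Del \omega = \Del \psi$ and $|k| \lesssim \omega V$.

\section{Estimates of the velocity gradient}
\label{g}

The estimates of this section hold at each fixed time.

\subsection{An elliptic inequality}

\begin{Lemma} \label{L1}
Let $2 \leq m \leq 3$ and $c_0 > 0$. Suppose that $\vw \in W^{2,6} \cap W^{1,2}_0(\Omega; R^3)$, $0 < \omega \in W^{2,2}(\Omega)$, and $0 \leq F \in L^m(\Omega)$ satisfy
\[
- \Del \omega \geq c_0 |\bS(\Ds \vw)|^2 - F, \qquad \sqrt{\omega}\, |\cL \vw| \leq F \qquad \mbox{a.e. in } \Omega.
\]
Then $\| \Grad \vw \|_{2m}^2 \leq C \| F \|_m$, where $C = C(\Omega, \mu, \eta, m, c_0)$.
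\end{Lemma}

\begin{proof}
In this proof, $\bS = \bS(\Ds \vw)$, and constants may depend on $c_0$. We may assume $F \not\equiv 0$, and we extend $F$ by zero. Let $\langle \cdot \rangle_B$ denote the mean over a ball $B$, and $\mathcal{M}$ the centred Hardy--Littlewood maximal operator. Put
\[
\lambda(x, \ell) = \langle |\bS|^2 \rangle_{B(x, \ell)}^{1/2}, \qquad F^* = \big( \mathcal{M} (F^{7/4}) \big)^{2/7} > 0.
\]
Then $\mathcal{M} F \leq (F^*)^2$, and $\| F^* \|_{2m}^2 \lesssim \| F \|_m$ because $m > \frac74$.

\smallskip
\noindent{\bf Step 1: large stress forces high temperature.} Let $B = B(x, \ell)$ with $2B \subset \Omega$. The Green function of $2B$ is at least $c/\ell$ on $B \times B$, and it is dominated by the Newtonian kernel, which is locally in $L^{7/3}$. As $\omega > 0$ on $\partial (2B)$, we get
\[
\omega \geq c \, \ell^2 \lambda(x, \ell)^2 - C \ell^2 \langle F^{7/4} \rangle_{2B}^{4/7} \quad \mbox{in } B.
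\]
Hence there is a constant $K$ such that, whenever $\lambda(x,\ell) > 0$,
\begin{equation} \label{g1}
\lambda(x, \ell) \geq K \langle F^{7/4} \rangle_{2B}^{2/7} \quad \Longrightarrow \quad |\cL \vw| \lesssim \frac{F}{\ell \, \lambda(x, \ell)} \ \mbox{ a.e. in } B.
\end{equation}

\noindent{\bf Step 2: a pointwise bound.} For the same ball we have
\begin{equation} \label{g2}
|\bS(x)| \lesssim \lambda(x, \ell) + \int_B \frac{|\cL \vw(y)|}{|x - y|^2} \,{\rm d}y.
\end{equation}
Indeed, let $\vw_1$ be the convolution of $1_B \cL \vw$ with the fundamental matrix of $\cL$, which is homogeneous of degree $-1$. Both $|\Grad \vw_1(x)|$ and $\langle |\Grad \vw_1| \rangle_B$ are controlled by the integral in \eqref{g2}. Since $\cL(\vw - \vw_1) = 0$ in $B$, the entries of $\bS(\Ds (\vw - \vw_1))$ are biharmonic in $B$. Their values at $x$ are therefore controlled by the means of their moduli over $B$, and \eqref{g2} follows.

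We now choose the radius, in the spirit of Hedberg \cite{He}. If $\lambda(x, \ell) \geq K F^*(x)$, then \eqref{g1}, \eqref{g2}, and the bound $\int_B F(y) |x - y|^{-2} \,{\rm d}y \lesssim \ell \, \mathcal{M} F(x)$ give
\begin{equation} \label{g3}
|\bS(x)| \lesssim \lambda(x, \ell) + \frac{\mathcal{M} F(x)}{\lambda(x, \ell)} \lesssim \lambda(x, \ell).
\end{equation}
The function $\lambda(x, \cdot)$ is continuous and tends to $|\bS(x)|$ as $\ell \to 0$. Thus, if $|\bS(x)| > K F^*(x)$, then either $\lambda(x, \ell) = K F^*(x)$ for some $\ell \leq d(x)/8$, or \eqref{g3} applies with $\ell = d(x)/8$. In all cases,
\begin{equation} \label{g4}
|\bS(x)| \lesssim F^*(x) + \lambda \big( x, d(x)/8 \big).
\end{equation}

\noindent{\bf Step 3: summation up to the boundary.} Take a Whitney covering of $\Omega$ by balls $B_j = B(x_j, d_j/20)$, $d_j = d(x_j)$, such that the balls $\widehat{B}_j = B(x_j, d_j/2)$ have bounded overlap. Let $\chi_j \in C^\infty_c(B_j)$ be a partition of unity with $|\Grad \chi_j| \lesssim 1/d_j$. Set
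\[
\lambda_j = \lambda(x_j, d_j/4), \qquad \Phi_j = \langle F^m \rangle_{\widehat{B}_j}^{1/(2m)}, \qquad n = \frac{2m}{2m - 1}.
\]
Let $\varphi \in C^\infty_c(\Omega; R^3)$ and $\varphi_j = \chi_j \varphi$.

If $\lambda_j \leq K \Phi_j$, then \eqref{g4} gives $|\bS| \lesssim F^* + \Phi_j$ in $B_j$, because $B(x, d(x)/8) \subset B(x_j, d_j/4)$ for $x \in B_j$. Integrating by parts, we find
\begin{equation} \label{g5}
\Big| \intO{ \cL \vw \cdot \varphi_j } \Big| \lesssim \Big( \int_{\widehat{B}_j} \big( (F^*)^{2m} + F^m \big) \dx \Big)^{\frac{1}{2m}} \| \Grad \varphi_j \|_n.
\end{equation}
If $\lambda_j > K \Phi_j$, we use \eqref{g1} on $B(x_j, d_j/4)$ and the embedding $W^{1,n}_0(B_j) \subset L^{m'}(B_j)$:
\[
\Big| \intO{ \cL \vw \cdot \varphi_j } \Big| \lesssim \frac{|B_j| \Phi_j^2}{d_j \lambda_j} \langle |\varphi_j|^{m'} \rangle_{B_j}^{1/m'} \lesssim |B_j|^{\frac{1}{2m}} \Phi_j \| \Grad \varphi_j \|_n.
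\]
So \eqref{g5} holds for every $j$. By Hardy's inequality, $\sum_j \| \Grad \varphi_j \|_n^n \lesssim \| \Grad \varphi \|_n^n$. Summing \eqref{g5} by means of H\"older's inequality, we obtain $\| \cL \vw \|_{W^{-1,2m}}^2 \lesssim \| F \|_m$. The lemma now follows from \eqref{e1}.
\end{proof}

\subsection{Velocity decomposition}

As in \cite{SWZ1}, we write $\vu = \vuB + \vv + \vw$, where $\vv$ and $\vw$ vanish on $\partial \Omega$ and
\begin{equation} \label{g6}
\cL \vv = \Grad p, \qquad \cL \vw = \vc{g} := \vr ( \vU + \vu \cdot \Grad \vuB - \vc{f} ).
\end{equation}

\begin{Proposition} \label{P1}
For $2 \leq m \leq 3$,
\begin{equation} \label{g7}
\| G \|_m + \| \omega \|_{W^{2,m}} \lesssim 1 + \| \sqrt{\vr \Pi}\, W \|_m + \| \Pi^2 \|_m.
\end{equation}
\end{Proposition}

\begin{proof}
Denote the right-hand side by $A$. We have $h \geq c |\bS(\Ds \vw)|^2 - C(1 + |\Grad \vv|^2)$. By \eqref{e7} and \eqref{g6}, the hypotheses of Lemma \ref{L1} hold with
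\[
F = C \big( 1 + |\Grad \vv|^2 + \sqrt{\vr \Pi}\, W + \Pi V \big).
\]
Since $\| \Grad \vv \|_{2m} \lesssim \| \Pi \|_{2m}$, we deduce $\| V \|_{2m}^2 \lesssim A + \| \Pi \|_{2m} \| V \|_{2m}$, and therefore $\| V \|_{2m}^2 \lesssim A$. Equation \eqref{e7} then gives $\| \psi \|_{W^{2,m}} \lesssim \| \Del \psi \|_m \lesssim A$.

It remains to estimate $|\vR|^2/\omega$. We adapt the integration by parts behind the square root inequality of Lions and Villani \cite{LV}. By \eqref{e3},
\[
\| \vR / \phi \|_m + \| \Grad \vR \|_m \lesssim \| \psi \|_{W^{2,m}} \lesssim A.
\]
In particular, $\vR$ vanishes on $\partial \Omega$. Moreover, $|\vR - \Grad \omega| \lesssim \omega / \phi$. Consequently,
\begin{align*}
\intO{ \frac{|\vR|^{2m}}{\omega^m} }
&= \frac{1}{m - 1} \intO{ \frac{\Div ( |\vR|^{2m - 2} \vR )}{\omega^{m - 1}} } + \intO{ \frac{|\vR|^{2m - 2}}{\omega^m} \vR \cdot (\vR - \Grad \omega) } \\
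&\lesssim \intO{ \Big( \frac{|\vR|^2}{\omega} \Big)^{m - 1} \Big( |\Grad \vR| + \frac{|\vR|}{\phi} \Big) },
\end{align*}
and H\"older's inequality yields $\| \, |\vR|^2 / \omega \|_m \lesssim A$.
\end{proof}

\section{Estimates of the material derivatives}
\label{s}

For $0 \leq \gamma \leq \frac16$, put $\sigma = \omega^\gamma$ and
\begin{equation} \label{s1}
\cE_\gamma = 1 + \intO{ \Big( \vr |\vu - \vuB|^2 + \sigma \big( \vr |\vU|^2 + \delta \vr \omega \zeta^2 + \Pi^3 \big) \Big) }, \qquad B = \intO{ \sigma G^2 }.
\end{equation}
The constants implicit in this section do not depend on $\gamma$.

\begin{Proposition} \label{P2}
There are positive constants $\delta$, $c$, $C$, and $\gamma_0 \leq \frac16$, depending only on $\Omega$, $\mu$, $\eta$, $\kappa$, $c_v$, $\mathcal{D}_0$, such that
\begin{equation} \label{s2}
\ddt \cE_\gamma + c \gamma \| \sqrt{\sigma}\, W \|_6^2 \leq C \cE_\gamma + \frac{C}{\gamma} B \qquad \mbox{for all } 0 < \gamma \leq \gamma_0.
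\end{equation}
\end{Proposition}

The proof occupies the rest of the section. The two dissipation rates are
\[
D_1 = \intO{ \sigma |\Grad \vU|^2 }, \qquad
D_2 = \intO{ \sigma \Big( \omega |\Grad \zeta|^2 + \gamma \zeta^2 \frac{|\Grad \omega|^2}{\omega} + h \zeta^2 \Big) }.
\]

\subsection{Differentiated equations}

Following Hoff \cite{Ho}, we apply the operator $D_t^* g = \partial_t g + \Div (g \vu) = D_t g + g \, \Div \vu$. It satisfies
\begin{equation} \label{s3}
\begin{gathered}
D_t^* (\vr g) = \vr D_t g, \qquad D_t^* \Div \vc{b} = \Div ( D_t^* \vc{b} - \vc{b} \cdot \Grad \vu ), \\
D_t^* \Del g = \Div ( \Grad D_t g + \mathbb{A} \Grad g ), \qquad \mathbb{A} = \Div \vu \, \mathbb{I} - 2 \Ds \vu.
\end{gathered}
\end{equation}
We have $D_t^* p = \vr D_t \omega$ and $|D_t \Grad \vu - \Grad \vU| \lesssim V^2$. Hence \eqref{e6} and \eqref{e5} give
\begin{equation} \label{s4}
\vr D_t \vU = \cL \vU + \Div \mathbb{F} + \vr \vc{F}, \qquad |\mathbb{F}| \lesssim G, \quad |\vc{F}| \lesssim |\vU| + V^2.
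\end{equation}

For the temperature, we use $D_t \psi = z + (\psi/\phi) D_t \phi$ and $D_t \phi = a \phi$ to write
\[
\Grad D_t \psi + \mathbb{A} \Grad \psi = \Grad z + (a \mathbb{I} + \mathbb{A}) \vR + \frac{\psi}{\phi} \, \vc{j}, \qquad \vc{j} = \Grad D_t \phi + \mathbb{A} \Grad \phi.
\]
Here $|\vc{j}| \lesssim V$, and $\Div \vc{j} = D_t^* \Del \phi = - \Div \vu$ by \eqref{s3}. Therefore
\[
D_t^* \Del \psi = \Del z + \Div \big( (a \mathbb{I} + \mathbb{A}) \vR \big) + \frac{\vR \cdot \vc{j} - \psi \, \Div \vu}{\phi}.
\]
The purpose of the substitution is that $\vR$, rather than $\Grad \vt$, appears on the right-hand side. Next, $D_t^* h = 2 \bS(\Ds \vu) : D_t \Ds \vu + h \, \Div \vu$, so that by \eqref{e5}
\[
|D_t^* h| \lesssim \sqrt{h} \big( |\Grad \vU| + V^2 \big), \qquad
|D_t k| \lesssim \omega \Big( V |\zeta| + |\Grad \vU| + \frac{|\vU|}{\phi} + V^2 \Big).
\]
As $V (|\vR| + \omega) \lesssim \sqrt{\omega}\, G$, applying $D_t^*$ to \eqref{e7} leads to
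\begin{equation} \label{s5}
c_v \vr D_t z = \kappa \Del z + \Div \vc{J} + J_0,
\end{equation}
where
\begin{equation} \label{s6}
|\vc{J}| \lesssim \sqrt{\omega}\, G, \qquad
|J_0| \lesssim \frac{\sqrt{\omega}\, G}{\phi} + \sqrt{h} \big( |\Grad \vU| + G \big) + \Pi V |\zeta| + \Pi \Big( |\Grad \vU| + \frac{|\vU|}{\phi} + G \Big).
\end{equation}

\subsection{Cubic terms}

The weights generate the integrals
\begin{gather*}
I_1 = \intO{ \sigma \Pi |\zeta|^3 }, \qquad I_2 = \intO{ \sigma \vr (|\zeta| + V) |\vU|^2 }, \qquad I_3 = \intO{ \sigma \vr \frac{|\vU|^3}{\sqrt{\omega}} }, \\
H = \intO{ \sigma \Big( \frac{h}{\omega} + \frac{|\Grad \omega|^2}{\omega^2} \Big) |\vU|^2 }.
\end{gather*}
We control them by means of the undifferentiated equations.

Multiply \eqref{e7} by $\sigma |\zeta| \zeta$ and integrate. Since $\Pi V^3 \leq G^2$, we obtain
\[
I_1 \lesssim \intO{ \sigma \Big( |\zeta| |\Grad \zeta| |\Grad \omega| + \gamma \zeta^2 \frac{|\Grad \omega|^2}{\omega} + h \zeta^2 + \Pi V \zeta^2 \Big) } \lesssim \gamma^{-1/2} D_2 + I_1^{2/3} B^{1/3}.
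\]
Thus
\begin{equation} \label{s7}
I_1 \lesssim \gamma^{-1/2} D_2 + B.
\end{equation}
Multiplying \eqref{e7} by $\omega^{\gamma - 1} |\vU|^2$ instead, we find
\[
\intO{ \sigma \Big( \frac{h}{\omega} + \kappa (1 - \gamma) \frac{|\Grad \omega|^2}{\omega^2} \Big) |\vU|^2 } \lesssim H^{1/2} D_1^{1/2} + I_2,
\]
whence $H \lesssim D_1 + I_2$. Finally, we multiply \eqref{e6} by $\omega^{\gamma - 1/2} |\vU| \vU$ and use $\Pi^2/\omega = \vr \Pi$:
\[
I_3 \lesssim \intO{ \sigma \frac{\sqrt{h} + \Pi}{\sqrt{\omega}} |\vU| \Big( |\Grad \vU| + |\vU| \frac{|\Grad \omega|}{\omega} \Big) } + I_2 \lesssim H + D_1 + B + I_2 \lesssim D_1 + B + I_2.
\]
By H\"older's inequality, $I_2 \lesssim (I_1 + B)^{1/3} I_3^{2/3}$. Hence $I_2 \lesssim I_1 + D_1 + B$, and altogether
\begin{equation} \label{s8}
H + I_2 \lesssim D_1 + \gamma^{-1/2} D_2 + B.
\end{equation}
In particular,
\begin{equation} \label{s9}
\| \Grad (\sqrt{\sigma}\, \vU) \|_2^2 \lesssim D_1 + \gamma^2 H \lesssim D_1 + \gamma^{3/2} D_2 + B, \qquad
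\gamma \| \Grad ( \sqrt{\sigma \omega}\, \zeta ) \|_2^2 \lesssim D_2.
\end{equation}

\subsection{Velocity estimates}

Let $X = \intO{ \sigma \vr |\vU|^2 }$. We multiply \eqref{s4} by $\sigma \vU$. Since $|\Grad \sigma| = \gamma \sigma |\Grad \omega|/\omega$ and $|D_t \sigma| \lesssim \gamma \sigma (|\zeta| + V)$, we get
\[
\frac12 \ddt X + \mu D_1 \lesssim \gamma D_1^{1/2} H^{1/2} + \gamma I_2 + B^{1/2} (D_1 + \gamma^2 H)^{1/2} + X + B.
\]
By \eqref{s8} and Young's inequality, for all sufficiently small $\gamma$,
\begin{equation} \label{s10}
\ddt X + \mu D_1 \lesssim \gamma^{1/2} D_2 + X + B.
\end{equation}

\subsection{Temperature estimates}

Let $Y = \intO{ \vr \, \omega^{\gamma - 1} z^2 } = \intO{ \sigma \vr \omega \zeta^2 }$. Then
\[
c_v \ddt Y = \intO{ \Big( 2 \sigma \zeta \, c_v \vr D_t z - (1 - \gamma) \sigma \zeta^2 \, c_v \vr D_t \omega \Big) }.
\]
We insert \eqref{s5} and $c_v \vr D_t \omega = \kappa \Del \omega + h - p \, \Div \vu$. As $\Grad z = \omega \Grad \zeta + \zeta \Grad \omega$, the two Laplacians contribute
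\[
- \kappa \intO{ \sigma \Big( 2 \omega |\Grad \zeta|^2 + 4 \gamma \zeta \Grad \zeta \cdot \Grad \omega + \gamma (1 + \gamma) \zeta^2 \frac{|\Grad \omega|^2}{\omega} \Big) }.
\]
For $\gamma \leq \frac16$, the bracket is at least $\omega |\Grad \zeta|^2 + \frac{\gamma}{2} \zeta^2 |\Grad \omega|^2/\omega$. The heating term contributes $-(1 - \gamma) \intO{ \sigma h \zeta^2 }$, which also has the good sign. Thus, for some $c_1 > 0$,
\[
\ddt Y + c_1 D_2 \lesssim \intO{ \Big( |\vc{J}| |\Grad (\sigma \zeta)| + \sigma |\zeta| |J_0| + \sigma \Pi V \zeta^2 \Big) }.
\]
We treat the terms in \eqref{s6} one by one, using \eqref{e3}, \eqref{s7}, \eqref{s9}, and $\Pi |\zeta| \leq G$:
\begin{align*}
\intO{ \sqrt{\omega}\, G \Big( |\Grad (\sigma \zeta)| + \frac{\sigma |\zeta|}{\phi} \Big) } &\lesssim (\gamma^{-1} B)^{1/2} D_2^{1/2}, \\
\intO{ \sigma |\zeta| \sqrt{h} \big( |\Grad \vU| + G \big) } &\lesssim (D_1 + B)^{1/2} D_2^{1/2}, \\
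\intO{ \sigma \Pi V \zeta^2 } \leq I_1^{2/3} B^{1/3} &\lesssim (\gamma^{-1} B)^{1/3} D_2^{2/3} + B, \\
\intO{ \sigma \Pi |\zeta| \Big( |\Grad \vU| + \frac{|\vU|}{\phi} + G \Big) } &\lesssim D_1 + \gamma^{3/2} D_2 + B.
\end{align*}
Consequently, for all sufficiently small $\gamma$,
\begin{equation} \label{s11}
\ddt Y + \frac{c_1}{2} D_2 \lesssim D_1 + \gamma^{-1} B.
\end{equation}

The remaining parts of $\cE_\gamma$ satisfy
\begin{gather*}
\ddt \intO{ \vr |\vu - \vuB|^2 } = 2 \intO{ \vr (\vu - \vuB) \cdot \vU } \leq \cE_\gamma, \\
\ddt \intO{ \sigma \Pi^3 } = \intO{ \sigma \Pi^3 \Big( (3 + \gamma) \frac{D_t \omega}{\omega} - 2 \Div \vu \Big) } \lesssim B.
\end{gather*}
We add these relations to \eqref{s10} and $\delta$ times \eqref{s11}. First we fix $\delta$ so small that $D_1$ is absorbed, and then $\gamma_0$ so small that $\gamma^{1/2} D_2$ is absorbed. This gives
\[
\ddt \cE_\gamma + c (D_1 + D_2) \lesssim \cE_\gamma + \gamma^{-1} B.
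\]
By \eqref{s9} and Sobolev's inequality, $\gamma \| \sqrt{\sigma}\, W \|_6^2 \lesssim D_1 + D_2 + B$. Proposition \ref{P2} is proved.

\section{Estimates of the density and the temperature}
\label{d}

We now prove Proposition \ref{PT} in the first case, where $\int_0^T Q \dt \leq \Ov{\Lambda}$. Consider an interval $[t_0, t_1] \subset [0,T]$ with
\begin{equation} \label{d1}
\int_{t_0}^{t_1} Q \dt \leq \ep \leq 1,
\end{equation}
where $\ep$ will be fixed below. Define
\[
L = 1 + \sup_{[t_0, t_1]} \log \Theta, \qquad \cN = \sup_{[t_0, t_1]} \cE_0 + \int_{t_0}^{t_1} \| W \|_6^2 \dt, \qquad Z(t) = e + M + \| \Grad \log \vr \|_6.
\]
We first bound $\cN$ by a small power of $e^L$, and then $e^L$ by a fixed power of $\cN$.

\subsection{Choice of the weight}

Proposition \ref{P1} with $m = 2$ yields
\begin{equation} \label{d2}
\| G \|_2^2 + \| \omega \|_{W^{2,2}}^2 \lesssim Q \cE_0, \qquad \mbox{in particular} \quad \| \vu \|_\infty \lesssim \| V \|_4 \lesssim (Q \cE_0)^{1/4}.
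\end{equation}
Take $\gamma = \gamma_0 / L$. Then $1 \leq \sigma \leq e$ on $[t_0, t_1] \times \Omega$, and \eqref{s2} becomes
\[
\ddt \cE_\gamma + \frac{c \gamma_0}{L} \| W \|_6^2 \leq C_1 L Q \cE_\gamma,
\]
where $C_1$ does not depend on $t_0$, $t_1$, or $\ep$. By Gronwall's lemma,
\begin{equation} \label{d3}
\cN \lesssim \cE_0(t_0) \, L \, e^{C_1 \ep L}.
\end{equation}

\subsection{Derivatives of the density}

Put $\beta(t) = \| W \|_6^2 + Q \cN$, so that $1 \lesssim \beta$ and $\int_{t_0}^{t_1} \beta \dt \leq 2 \cN$. The source $\vc{g}$ in \eqref{g6} satisfies $|\vc{g}| \lesssim \vr (|\vU| + |\vu| + 1)$. In view of \eqref{d2},
\begin{equation} \label{d4}
\| \vc{g} / \sqrt{\vr} \|_2 \lesssim \cN^{1/2}, \qquad \| \vc{g} \|_6 \lesssim M \beta^{1/2}.
\end{equation}
The Gagliardo--Nirenberg inequality and \eqref{e1} give
\[
\| \Grad \vw \|_\infty \lesssim \| \Grad \vw \|_6^{1/2} \| \Grad \vw \|_{W^{1,6}}^{1/2} \lesssim \| \vc{g} \|_2^{1/2} \| \vc{g} \|_6^{1/2} \lesssim M^{3/4} \cN^{1/4} \beta^{1/4} \lesssim \beta.
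\]
Next, $\Grad p = p \Grad \log \vr + \vr \Grad \vt$. By \eqref{d2} and $Q \leq Z e^L$,
\[
\| \Grad p \|_6 \lesssim Z Q \cN \leq Z^2 e^L \cN.
\]
Using \eqref{e1}, \eqref{e2}, and $Q \log \cN \leq \beta$, we arrive at
\[
\| \Grad \vu \|_\infty \lesssim \beta + Q (\log Z + L), \qquad \| \Grad^2 \vu \|_6 \lesssim \beta Z.
\]
The equation of continuity implies
\[
\ddt M \leq \| \Div \vu \|_\infty M, \qquad \ddt \| \Grad \log \vr \|_6 \lesssim \| \Grad \vu \|_\infty \| \Grad \log \vr \|_6 + \| \Grad^2 \vu \|_6.
\]
Hence $\ddt \log Z \lesssim \beta + Q (\log Z + L)$, and \eqref{d1} yields
\begin{equation} \label{d5}
\sup_{[t_0, t_1]} \log Z \lesssim \log Z(t_0) + \cN + L.
\end{equation}

\subsection{Upper bound on the temperature}

We have $\| \vr \|_3 \leq \| \Pi \|_3 \leq \cN^{1/3}$. By H\"older's inequality and \eqref{d4},
\[
\| \vc{g} \|_{3/2} + \| \vr z \|_{3/2} \lesssim \| \Pi \|_3^{1/2} \cN^{1/2} \leq \cN^{2/3}.
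\]
As $L^{3/2} \subset W^{-1,3}$, \eqref{e1} gives $\| V \|_3 \lesssim 1 + \| p \|_3 + \| \vc{g} \|_{3/2} \lesssim \cN^{2/3}$. Thus \eqref{e7} and \eqref{d2} imply
\[
\| \Del \psi \|_{3/2} \lesssim \cN^{4/3}, \qquad \| \Del \psi \|_2 \lesssim (Z e^L \cN)^{1/2}.
\]
The Green function of $\Omega$ is dominated by the Newtonian kernel. Splitting the Green potential at distance $\ell \in (0,1]$, we get
\[
\| \psi \|_\infty \lesssim \ell^{1/2} \| \Del \psi \|_2 + \big( \log (e/\ell) \big)^{1/3} \| \Del \psi \|_{3/2}.
\]
We take $\ell = (Z e^L \cN)^{-1}$ and use \eqref{d5}:
\begin{equation} \label{d6}
e^L \lesssim \cN^{4/3} \big( \log Z(t_0) + \cN + L \big)^{1/3} \lesssim \big( \log Z(t_0) \big)^{1/3} \cN^{5/3} L^{1/3}.
\end{equation}

Now fix $\ep = \min \{ 1, 1/(2 C_1) \}$. Inserting \eqref{d3} in \eqref{d6}, we obtain
\[
e^{L/6} \lesssim \big( \log Z(t_0) \big)^{1/3} \cE_0(t_0)^{5/3} L^2.
\]
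Therefore $L$ is bounded in terms of $\cE_0(t_0)$, $Z(t_0)$, and $\mathcal{D}_0$. By \eqref{d3} and \eqref{d5}, so are $\cE_0$ and $Z$ on $[t_0, t_1]$.

The interval $[0,T]$ is a union of at most $1 + \Ov{\Lambda}/\ep$ consecutive intervals satisfying \eqref{d1}, and $\cE_0(0) + Z(0) \leq c(\mathcal{D}_0)$. By induction, $M$, $\Theta$, and $\cE_0$ are bounded on $[0,T]$ by $c(\mathcal{D}_0, \Ov{\Lambda})$. The bound on $\vu$ follows from \eqref{d2}. This settles the first case.

\section{Final estimates}
\label{f}

It remains to bound $\int_0^T Q \dt$ under each of the other two hypotheses of Proposition \ref{PT}.

\subsection{Positivity of the temperature}

Let $\eta > 0$ and $\int_0^T \| p \|_\infty \dt \leq \Ov{\Lambda}$. As $h \geq \eta (\Div \vu)^2$, we have
\[
c_v \vr D_t \vt - \kappa \Del \vt \geq - \frac{p^2}{4 \eta} \geq - \frac{\| p \|_\infty}{4 \eta} \vr \vt.
\]
The minimum principle, applied to $\vt \exp \big( \frac{1}{4 \eta c_v} \int_0^t \| p \|_\infty \,{\rm d}\tau \big)$, gives $\vt \geq \mathcal{D}_0^{-1} e^{- \Ov{\Lambda}/(4 \eta c_v)}$. Hence $Q \leq c(\mathcal{D}_0, \Ov{\Lambda}) \| p \|_\infty$, as required.

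\subsection{Temperature in the Serrin class}

Let $\frac32 < r < \infty$, $s = \frac{2r}{2r - 3}$, and
\[
N = \| \omega \|_{L^{r,\infty}(\Omega)}, \qquad \Lambda = M^{2s - 1} N^s, \qquad \int_0^T \Lambda \dt \leq \Ov{\Lambda}.
\]
Constants may now depend on $r$. At each fixed time we introduce a temperature scale and a length scale,
\[
\theta = \Lambda / M, \qquad \ell = (M \Lambda)^{-1/2}, \qquad \mbox{so that} \quad N = \theta \ell^{3/r}, \quad 1 \lesssim \theta \lesssim \Lambda, \quad \ell \lesssim 1.
\]
Let $|g|_q = \ell^{-3/q} \| g \|_q$ be the Lebesgue norms for the measure $\ell^{-3} \dx$, and set
\[
\xi = \omega / \theta, \qquad \Ov{\xi} = \Theta / \theta, \qquad y = \Pi / \Lambda \leq \xi.
\]
Fix $\frac32 < r_0 < \min \{ r, 2 \}$. Since $\ell^{-3} |\{ \xi > \tau \}| \leq \tau^{-r}$, we have
\begin{equation} \label{f1}
| \xi 1_{\{\xi > 1\}} |_{r_0} \lesssim 1.
\end{equation}

Define $q_1$ by $1/q_1 = 1 - \gamma/r_0$, and put $\alpha_q = 2 + \frac{4r}{3} - \frac{r}{q}$. We fix $\gamma \in (0, \gamma_0]$ so small that, for $q \in \{ 1, q_1 \}$,
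\begin{equation} \label{f2}
q \leq \frac32, \qquad 4 - \frac{r_0}{q} < \alpha_q, \qquad \alpha_q (q - 1) \leq 4q - 3 - \gamma.
\end{equation}
This is possible because $q_1 \to 1$ as $\gamma \to 0$ and $4 - r_0 < \frac52 < \alpha_1$. For these two values of $q$, let
\[
\cK_q = \theta^\gamma \ell^{3 - 3/q} \big( \| G \|_{2q} + \| \omega \|_{W^{2,2q}} \big)^2, \qquad \cK_* = \theta^\gamma \ell^3 \Lambda^4 = \theta^{\gamma + 3/2} \Lambda.
\]
H\"older's inequality with \eqref{f1}, and Proposition \ref{P1}, give
\begin{equation} \label{f3}
B \lesssim \cK_1 + \cK_{q_1}, \qquad \cK_q \lesssim \Lambda + \theta^\gamma \ell^3 | \vr \Pi W^2 |_q + \cK_* | y^4 |_q.
\end{equation}
The Gagliardo--Nirenberg inequality between $L^{2r}$ and $W^{2,2q}$, combined with $\| \omega \|_{2r}^2 \lesssim N \Theta$, yields $\Theta^{\alpha_q} \lesssim N^{\alpha_q - 2} \| \omega \|_{W^{2,2q}}^2$. Since $\ell^4 \theta^{-2} = \Lambda^{-4}$, this implies
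\begin{equation} \label{f4}
\cK_* \, \Ov{\xi}^{\,\alpha_q} \lesssim \cK_q.
\end{equation}

We estimate the last two terms of \eqref{f3}, with $\nu > 0$ arbitrary. Put $g = \sigma \vr W^2$. Then $\theta^\gamma \vr \Pi W^2 \leq \Lambda \xi^{1 - \gamma} g$. The exponent $\tilde{q}$ given by $1/\tilde{q} = 1/q - (1 - \gamma)/r_0$ lies in $(1,3)$. By \eqref{f1} and interpolation,
\[
| \xi^{1 - \gamma} g |_q \lesssim |g|_q + |g|_{\tilde{q}} \lesssim \nu |g|_3 + C_\nu |g|_1.
\]
As $\| g \|_3 \leq M \| \sqrt{\sigma}\, W \|_6^2$ and $M \Lambda \ell^2 = 1$, we conclude that
\begin{equation} \label{f5}
\theta^\gamma \ell^3 | \vr \Pi W^2 |_q \lesssim \nu \| \sqrt{\sigma}\, W \|_6^2 + C_\nu \Lambda \cE_\gamma.
\end{equation}

For the last term, we split at a level $\tau \geq 1$. The set $\{ \xi > \tau \}$ is empty unless $\Ov{\xi} > \tau$. Hence, by \eqref{f1} and \eqref{f2},
\[
| y^4 1_{\{\xi > \tau\}} |_q \lesssim \Ov{\xi}^{\,4 - r_0/q} \, 1_{\{\Ov{\xi} > \tau\}} \leq \tau^{4 - r_0/q - \alpha_q} \, \Ov{\xi}^{\,\alpha_q}.
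\]
On the complement, \eqref{f2} gives
\[
y^{4q} \leq \xi^\gamma y^3 \min \{ \Ov{\xi}, \tau \}^{4q - 3 - \gamma} \leq C_\tau \, \xi^\gamma y^3 \, \Ov{\xi}^{\,\alpha_q (q - 1)}.
\]
Choosing $\tau$ large and then applying Young's inequality, we obtain $|y^4|_q \leq \nu \Ov{\xi}^{\,\alpha_q} + C_\nu | \xi^\gamma y^3 |_1$. Since $\cK_* | \xi^\gamma y^3 |_1 = \Lambda \intO{ \sigma \Pi^3 }$, it follows from \eqref{f4} that
\begin{equation} \label{f6}
\cK_* | y^4 |_q \lesssim \nu \cK_q + C_\nu \Lambda \cE_\gamma.
\end{equation}

For small $\nu$, relations \eqref{f3}, \eqref{f5}, and \eqref{f6} give
\[
B \lesssim \cK_1 + \cK_{q_1} \lesssim \nu \| \sqrt{\sigma}\, W \|_6^2 + C_\nu \Lambda \cE_\gamma.
\]
We insert this in \eqref{s2}, with $\gamma$ fixed as above and $\nu$ small enough. Gronwall's lemma bounds $\sup_{[0,T]} \cE_\gamma$ and $\int_0^T \| \sqrt{\sigma}\, W \|_6^2 \dt$, and hence also $\int_0^T \cK_1 \dt$, in terms of $\mathcal{D}_0$, $\Ov{\Lambda}$, and $r$. Finally, by \eqref{f4} and $\Lambda \lesssim \cK_*$,
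\[
Q \leq M \Theta = \Lambda \Ov{\xi} \leq \Lambda + \Lambda \Ov{\xi}^{\,\alpha_1} \lesssim \Lambda + \cK_1.
\]
Thus $\int_0^T Q \dt$ is bounded and Section \ref{d} applies. Proposition \ref{PT}, and with it Theorem \ref{MT}, is proved.

\end{document}
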